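\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Tur\'an bounds on the $k$th eigenvalue]{Sharp Tur\'an bounds on the $k$th adjacency eigenvalue of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ be the adjacency eigenvalues of a graph $G$ of order $n$. We show that, for $w\ge2$ and $k\ge k_0(w)$, every $K_{w+1}$-free graph satisfies
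$$
\lambda_k(G)\le\Bigl(1-\frac1w\Bigr)\frac{n}{2\sqrt{k-1}},
$$
and we describe all cases of equality. The bound is attained for every large $k$ when $w=2$, and exactly when $k-1$ is a square when $w\ge3$. This determines the constant in Hong's problem on the $k$th eigenvalue for infinitely many $k$ whenever a non-bipartite subgraph is forbidden. For triangle-free graphs and large $k$ we also prove
$$
\lambda_{n-k+1}(G)\ge-\frac{1+\sqrt{k-1}}{4(k-1)}\,n,
$$
which is attained if and only if a Hadamard matrix of order $k-1$ exists. The method also gives the asymptotics of Hong's constant for every hereditary class of finite colouring number at least two.
\end{abstract}

\maketitle

\section{Introduction}

All graphs below are finite and simple. We write $A=A(G)$ for the adjacency matrix of a graph $G$ of order $n$, and $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for its eigenvalues. Hong~\cite{Hong} asked how large $\lambda_k(G)$ can be in terms of $n$. Let $c_k$ be the supremum of $\lambda_k(G)/n$.

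Nikiforov~\cite{Nik} proved that $c_k\le1/(2\sqrt{k-1})$ and that this is asymptotically correct as $k\to\infty$. Tang~\cite{Tang} obtained $c_3=1/3$ by estimating the entries of a rank-two projection. Sivashankar, Tang and Wakhare~\cite{STW} then treated projections of any rank and proved
\[
\lambda_k(G)\le\frac{(k-2)\sqrt{k+1}+2}{2k(k-1)}\,n-1 .
\]
This is sharp for $k\in\{2,3,4,8,24\}$, the last three cases by constructions of Linz~\cite{Linz}. The examples rest on exceptional systems of equiangular lines, and we know of no other $k\ge2$ for which $c_k$ has been found.

For $k=1$ the substance of the question lies in its Tur\'an form: Wilf~\cite{Wilf} proved that $\lambda_1(G)\le(1-1/w)n$ if $G$ is $K_{w+1}$-free. This leads to the following version of Hong's question.

\begin{problem}\label{prob}
Given a graph $F$, how large can $\lambda_k(G)$ be if $G$ has order $n$ and contains no copy of $F$?
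\end{problem}

Wang and Guo~\cite{WG} recently settled the case $k=2$ for connected graphs without a given clique. Liu, Tang and Zhang~\cite{LTZ} showed that Wilf's bound holds for the Euclidean norm of the list of all positive eigenvalues. Their theorem gives $\lambda_k(G)\le(1-1/w)n/\sqrt k$, which turns out to be about twice the truth.

We solve Problem~\ref{prob}, up to $o(n)$, for infinitely many $k$ for every non-bipartite $F$, and for all large $k$ when $\chi(F)=3$. The extremal graphs are as follows. An \emph{unbiased system of $w$ frames} in $\R^r$ is a family of unit vectors $(\xi_u)_{u\in V}$, with repetitions allowed, together with a partition of $V$ into parts $V_1,\dots,V_w$ of the same size $n/w$, such that
\[
\sum_{u\in V_i}\xi_u=0,\qquad \sum_{u\in V_i}\xi_u\xi_u^T=\frac n{wr}I\qquad(1\le i\le w),
\]
and $|\xi_u\cdot\xi_v|=r^{-1/2}$ whenever $u$ and $v$ lie in different parts. Its \emph{graph} joins two vertices in different parts when $\xi_u\cdot\xi_v>0$. Related systems were used in~\cite{DFFL} to bound projection constants from below.

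A graph is \emph{colour-critical} if deleting some edge lowers its chromatic number. Cliques and odd cycles are examples.

\begin{theorem}\label{thm:top}
Let $F$ be colour-critical with $\chi(F)=w+1\ge3$. There is $k_0=k_0(F)$ such that, for $n\ge k\ge k_0$, every $F$-free graph $G$ of order $n$ satisfies
\[
\lambda_k(G)\le\Bigl(1-\frac1w\Bigr)\frac n{2\sqrt{k-1}} .
\]
Equality holds if and only if $G$ is the graph of an unbiased system of $w$ frames in $\R^{k-1}$. For $k\ge k_0$, such a system exists if and only if $w=2$ or $k-1$ is a perfect square.
\end{theorem}

\begin{corollary}\label{cor:ESS}
Let $F$ be any graph with $\chi(F)=w+1\ge3$. Fix $k\ge k_0(K_{w+1})$, and suppose that $w=2$ or that $k-1$ is a square. As $n\to\infty$, the maximum of $\lambda_k(G)$ over $F$-free graphs of order $n$ is
\[
\Bigl(1-\frac1w\Bigr)\frac n{2\sqrt{k-1}}+o(n).
\]
\end{corollary}

At the other end of the spectrum a second term appears. For a Hadamard matrix $H$ of order $r$, let $G_H$ be the graph whose $4r$ vertices are the standard basis vectors, the normalised rows of $H$, and their negatives. Two vertices are adjacent when their inner product is negative. A \emph{balanced blow-up} replaces all vertices by independent sets of a common size.

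\begin{theorem}\label{thm:bottom}
There is $k_1$ such that, for $n\ge k\ge k_1$, every triangle-free graph $G$ of order $n$ satisfies
\[
\lambda_{n-k+1}(G)\ge-\frac{1+\sqrt{k-1}}{4(k-1)}\,n .
\]
Equality holds if and only if $G$ is a balanced blow-up of $G_H$ for a Hadamard matrix $H$ of order $k-1$.
\end{theorem}

As in~\cite{Tang}, Weyl's inequality transfers this to the complement.

\begin{corollary}\label{cor:alpha}
If $n\ge k>k_1$ and $G$ has order $n$ and independence number at most $2$, then
\[
\lambda_k(G)\le\frac{1+\sqrt{k-2}}{4(k-2)}\,n-1 .
\]
This is attained whenever a Hadamard matrix of order $k-2$ exists.
\end{corollary}

The \emph{colouring number} of a hereditary class $\cP$ is the largest $w$ such that, for some $s$, the class contains every graph that can be partitioned into $s$ cliques and $w-s$ independent sets; see~\cite{ABBM}. The class of $F$-free graphs has colouring number $\chi(F)-1$. Put
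\[
c_k(\cP)=\limsup_{n\to\infty}\ \max\{\lambda_k(G)/n: G\in\cP,\ |V(G)|=n\}.
\]

\begin{theorem}\label{thm:her}
If $\cP$ is a hereditary class with finite colouring number $w\ge2$, then
\[
c_k(\cP)=\frac{1-1/w+o(1)}{2\sqrt k}\qquad(k\to\infty).
\]
\end{theorem}

\begin{remark}
Neither Theorem~\ref{thm:top} nor Theorem~\ref{thm:bottom} holds for every $k$. The $7$-cycle has $\lambda_3=2\cos(2\pi/7)>7/(4\sqrt2)$. The Higman--Sims graph is triangle-free of order $100$ and has the eigenvalue $-8$ with multiplicity $22$, so it violates the second bound at $k=22$.
\end{remark}

The proofs combine the projection viewpoint of~\cite{Tang,STW} with the stability method of Simonovits~\cite{Sim}. Section~\ref{sec:dnn} proves a stable form of a matrix inequality from~\cite{LTZ}, and Section~\ref{sec:proj} applies it to projections of high rank. Theorems~\ref{thm:top} and~\ref{thm:her} are deduced in Section~\ref{sec:top}, and Theorem~\ref{thm:bottom} in Section~\ref{sec:bottom}. From now on $w\ge2$ and $\beta=1-1/w$, and $J$ denotes an all-ones matrix.

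\section{A doubly nonnegative matrix bound}\label{sec:dnn}

In this section $R$ is a $K_{w+1}$-free graph on $\{1,\dots,m\}$. Sums over $i\sim j$ and over $i\not\sim j$ run over ordered pairs, and the latter include $i=j$. The first lemma combines the optimisation of Motzkin and Straus~\cite{MS} with a standard double count around a maximum clique.

\begin{lemma}\label{lem:clique}
Let $Y$ be a symmetric matrix with nonnegative entries such that $Y\succeq J$. Then every probability vector $p$ satisfies
\[
\sum_{i\not\sim j}p_ip_j(1+Y_{ij})\ge\frac2w .
\]
\end{lemma}

\begin{proof}
Choose $p$ to minimise the left side, call the minimum $\kappa$, and delete the vertices of weight zero. Put $m_i=\sum_{j\not\sim i}p_j$. The first-order conditions give
\begin{equation}\label{eq:kkt}
m_i+\sum_{j\not\sim i}p_jY_{ij}=\kappa\qquad\text{for all }i.
\end{equation}
Among the cliques of maximum size, take a clique $K$ with $\sum_{i\in K}m_i$ least. For $i\in K$, let $I_i$ be the set of vertices that are adjacent to all of $K\setminus\{i\}$ but not to $i$. Thus $i\in I_i$. The set $I_i$ is independent, since otherwise there would be a larger clique. Also $m_j\ge m_i$ for $j\in I_i$, since $j$ can replace $i$ in $K$. Averaging \eqref{eq:kkt} over $I_i$ and using $Y\succeq J$, we get
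\[
\kappa\ge m_i+\frac1{p(I_i)}\sum_{j,l\in I_i}p_jp_lY_{jl}\ge m_i+p(I_i).
\]
Every vertex is non-adjacent to at least one member of $K$, and to at least two unless it lies in some $I_i$. Hence
\[
w\kappa\ge\sum_{i\in K}\bigl(m_i+p(I_i)\bigr)\ge2 .\qedhere
\]
\end{proof}

The inequality $\eta\ge0$ in the next lemma is the doubly nonnegative Motzkin--Straus inequality of Liu, Tang and Zhang~\cite{LTZ}, in vertex-weighted form. We give a different proof, which also yields the stability statement that we need.

\begin{lemma}\label{lem:dnn}
Let $p$ be a positive probability vector, and let $Y\succeq0$ have nonnegative entries and satisfy $p^TYp=1$. Put
\[
\Sigma=\sum_{i\sim j}p_ip_j\sqrt{Y_{ij}},\qquad \eta=\beta-\Sigma .
\]
Then $\eta\ge0$ and $\sum_{i\sim j}p_ip_j\ge\beta-6\sqrt\eta$.
\end{lemma}

\begin{proof}
By continuity we may assume that $Y$ has positive entries. The function $\sum_{i,j}p_i^2p_j^2Y_{ij}/(q_iq_j)$ then attains a minimum $\Phi$ over positive probability vectors $q$. For a minimiser $q$, set
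\[
Y'_{ij}=\frac{p_i^2p_j^2}{\Phi\,q_i^2q_j^2}\,Y_{ij}.
\]
The Lagrange conditions say that $Y'q=\1$. By Cauchy--Schwarz,
\[
(x^T\1)^2=(x^TY'q)^2\le(x^TY'x)(q^TY'q)=x^TY'x
\]
for all $x$, so $Y'\succeq J$. Taking $x_i=q_i^2/p_i$ gives $(1+\chi)^2\le1/\Phi$, where $\chi=\sum_i(q_i-p_i)^2/p_i$. Therefore
\[
\Sigma':=\sum_{i\sim j}q_iq_j\sqrt{Y'_{ij}}=\Phi^{-1/2}\Sigma\ge(1+\chi)\Sigma .
\]
Let $\Delta=\sum_{i\sim j}q_iq_j\bigl(\sqrt{Y'_{ij}}-1\bigr)^2$. Since $\sum_{i,j}q_iq_j(1+Y'_{ij})=2$, Lemma~\ref{lem:clique} gives
\[
2\Sigma'=\sum_{i\sim j}q_iq_j(1+Y'_{ij})-\Delta\le2\beta-\Delta .
\]
Thus $\eta\ge\chi\Sigma+\Delta/2\ge0$.

The second assertion is trivial if $\eta>1/4$. Otherwise $\Sigma\ge1/4$, so $\chi\le4\eta$ and $\Delta\le2\eta$. Using $\|p-q\|_1\le\sqrt\chi$, we obtain
\[
\sum_{i\sim j}p_ip_j\ge\sum_{i\sim j}q_iq_j-2\sqrt\chi\ge\Sigma'-\sqrt\Delta-2\sqrt\chi\ge\beta-6\sqrt\eta .\qedhere
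\]
\end{proof}

\section{A high-rank projection bound}\label{sec:proj}

Let $G$ have vertex set $V$ of size $n$. We write $\E$ for an average over vertices and put $\mu(U)=|U|/n$. For matrices indexed by $V$, put $\langle M,M'\rangle=\E_{u,v}M_{uv}M'_{uv}$. To an orthogonal projection $Q$ of rank $r$ we attach the matrix $X=nQ/\sqrt r$, so that
\[
\langle X,X\rangle=1,\qquad \langle A,X\rangle=\frac{\tr(AQ)}{n\sqrt r}.
\]

Besides Szemer\'edi's regularity lemma, we use two known results.

\begin{itemize}[leftmargin=2em]
\item The Erd\H os--Simonovits stability theorem~\cite{Sim}: a $K_{w+1}$-free graph with $m$ vertices and $(\beta-o(1))m^2/2$ edges differs from a balanced complete $w$-partite graph in $o(m^2)$ pairs.
\item The induced embedding lemma~\cite[Lemma~9]{ABBM}: given $\theta>0$ and $w,t$, there are $\gamma>0$ and $n_0$ with the following property. Suppose that $w+1$ disjoint sets of size at least $n_0$ are pairwise $\gamma$-regular, with densities in $[\theta,1-\theta]$. Then, for some $s$, every graph of order at most $t$ that can be partitioned into $s$ cliques and $w+1-s$ independent sets occurs as an induced subgraph.
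\end{itemize}

\begin{lemma}\label{lem:reg}
Let $\cP$ be a hereditary class with colouring number $w$. Consider a sequence of graphs $G\in\cP$ and projections $Q$ with $r\to\infty$. Then
\[
|\langle A,X\rangle|\le\beta/2+o(1).
\]
If $|\langle A,X\rangle|\ge\beta/2$ throughout the sequence, then there are partitions $V=V_1\cup\dots\cup V_w$ with $\mu(V_i)=1/w+o(1)$ such that
\begin{equation}\label{eq:cut}
e(U,U')=\tfrac12|U||U'|+o(n^2)
\end{equation}
uniformly over $U\subseteq V_i$ and $U'\subseteq V_j$ with $i\ne j$.
\end{lemma}

\begin{proof}
Note that $n\ge r$. Take an equitable $\gamma$-regular partition $W_1,\dots,W_m$ of $V$. Let $p_i=\mu(W_i)$, and let $d_{ij}$ be the mean of $A$ on $W_i\times W_j$. Define a graph $R$ by joining distinct $i,j$ when $(W_i,W_j)$ is $\gamma$-regular and $\theta\le d_{ij}\le1-\theta$. We let $\theta,\gamma\to0$ and $m\to\infty$ slowly enough that $m=o(r)$ and the embedding lemma applies. By the definition of the colouring number, $R$ is then $K_{w+1}$-free.

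Let $\bar A$ have the entry $d_{ij}$ throughout $W_i\times W_j$. It has rank at most $m$ and Frobenius norm at most $n$, so its trace norm is at most $n\sqrt m$. Hence $|\langle\bar A,X\rangle|\le\sqrt{m/r}=o(1)$.

Let $Y_{ij}$ be the mean of $X_{uv}^2$ on $W_i\times W_j$. Then $p^TYp=1$, and $Y\succeq0$ by the Schur product theorem. Cauchy--Schwarz in each block gives
\[
|\langle A-\bar A,X\rangle|\le\sum_{i,j}p_ip_j\sqrt{d_{ij}(1-d_{ij})Y_{ij}} .
\]
Since $\sum_{i\not\sim j}p_ip_jd_{ij}(1-d_{ij})=o(1)$, the non-edges of $R$ contribute $o(1)$, again by Cauchy--Schwarz. Thus, in the notation of Lemma~\ref{lem:dnn},
\begin{equation}\label{eq:host}
|\langle A,X\rangle|\le\sum_{i\sim j}p_ip_j\sqrt{d_{ij}(1-d_{ij})Y_{ij}}+o(1)\le\frac\Sigma2+o(1)\le\frac\beta2+o(1).
\end{equation}

Now suppose that $|\langle A,X\rangle|\ge\beta/2$. Then $\Sigma=\beta-o(1)$, so $R$ has $(\beta-o(1))m^2/2$ edges by Lemma~\ref{lem:dnn}. The stability theorem splits $\{1,\dots,m\}$ into $w$ balanced classes with $o(m^2)$ edges inside them. These edges contribute $o(1)$ to \eqref{eq:host}. Let $\sum^\times$ denote summation over pairs in different classes. As $Y$ and $J$ are positive semidefinite, both $\sum^\times p_ip_jY_{ij}$ and $\sum^\times p_ip_j$ are at most $\beta$. Therefore \eqref{eq:host} yields
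\[
\frac{\beta^2}4-o(1)\le\beta\sum\nolimits^\times p_ip_jd_{ij}(1-d_{ij})\le\frac{\beta^2}4-\beta\sum\nolimits^\times p_ip_j\Bigl(d_{ij}-\frac12\Bigr)^2 .
\]
So all but $o(m^2)$ of these pairs are $\gamma$-regular with density $1/2+o(1)$. The unions of the sets $W_i$ over the $w$ classes satisfy \eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:part}
Let $F$ be colour-critical with $\chi(F)=w+1$, and let $\varepsilon>0$. Suppose that $G$ is $F$-free and $|\langle A,X\rangle|\ge\beta/2$ for a projection of rank $r$. If $r$ is sufficiently large in terms of $F$ and $\varepsilon$, then there is a partition $V=V_1\cup\dots\cup V_w$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item every vertex has at most $\varepsilon n$ neighbours in its own part;
\item any two adjacent vertices in the same part have at most $\varepsilon n$ common neighbours in some other part.
\end{enumerate}
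\end{lemma}

\begin{proof}
Argue along a sequence with $r\to\infty$, starting from the partition of Lemma~\ref{lem:reg}. Let $t=|V(F)|$, and let $K$ be the complete $w$-partite graph with classes of size $t$. By \eqref{eq:cut} and the counting lemma for the cut norm~\cite[Section~10.5]{Lov}, any sets $U_i\subseteq V_i$ carry
\[
2^{-\binom w2t^2}\prod_i|U_i|^t+o(n^{wt})
\]
labelled copies of $K$ with $i$th class in $U_i$. So there is $\tau=o(1)$ such that a copy exists whenever all $|U_i|\ge\tau n$.

The graph obtained from $K$ by adding a vertex adjacent to all others contains $F$. Hence every vertex has fewer than $\tau n$ neighbours in some $V_j$. Move each vertex to such a part. By \eqref{eq:cut}, only $o(n)$ vertices move, so (a) holds.

Suppose that (b) fails for an edge $uv$ in the $i$th new part. Let $U_i=V_i\setminus\{u,v\}$, and for $j\ne i$ let $U_j$ be the set of common neighbours of $u$ and $v$ in $V_j$, where $V_1,\dots,V_w$ are the original parts. These sets carry a copy of $K$. Adding $u$ and $v$ to its $i$th class gives a complete $w$-partite graph with one extra edge, and this contains $F$.
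\end{proof}

We next replace the $o(1)$ error by an exact estimate. The following setting is used for both ends of the spectrum.

Let $F$ be as in Lemma~\ref{lem:part} and let $G$ be $F$-free. Either take $\sigma=1$, or take $\sigma=-1$ and $F=K_3$. Put
\[
r=k-1,\qquad \delta=10^{-12}/w,\qquad \varepsilon=(\delta^2/64)^2 .
\]
Let $\lambda$ be the $k$th largest eigenvalue of $\sigma A$. Assume that $k$ is large in terms of $F$ and that
\begin{equation}\label{eq:hyp}
\lambda\ge\frac{\beta n}{2\sqrt r}.
\end{equation}
Lemma~\ref{lem:part}, applied to the projection onto $r$ leading eigenvectors of $\sigma A$, provides a partition $V_1,\dots,V_w$ satisfying (a) and (b).

In the span of $k$ leading eigenvectors of $\sigma A$, choose an $r$-dimensional subspace whose members $f$ satisfy
\[
\sum_{u\in V}f(u)=0\quad\text{if }\sigma=1,\qquad\qquad
\sum_{u\in V_1}f(u)=\sum_{u\in V_2}f(u)\quad\text{if }\sigma=-1 .
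\]
From now on $Q$ is the projection onto this subspace. Write $X_{uv}=\sqrt r\,\xi_u\cdot\xi_v$, where $\xi_u\in\R^r$ and $\E_u\xi_u\xi_u^T=I/r$. Since $Q\preceq\lambda^{-2}A^2$, condition \eqref{eq:hyp} gives
\begin{equation}\label{eq:norm}
\E_vX_{uv}^2=|\xi_u|^2=\frac nrQ_{uu}\le\frac{n^2}{r\lambda^2}\le16 .
\end{equation}

Let $T$ be the adjacency matrix of the complete multipartite graph with parts $V_j$. Let $B$ be the adjacency matrix of the edges of $G$ inside the parts, and set $S_{uv}=\sigma(2A_{uv}-1)T_{uv}$. Define
\[
p_j=\mu(V_j),\qquad b_j=\E_u\1_{V_j}(u)\xi_u,\qquad N_j=r\,\E_u\1_{V_j}(u)\xi_u\xi_u^T-\frac Iw .
\]
Note that $\sum_jN_j=0$. For functions on $V$, put $\langle f,g\rangle_j=\E_z\1_{V_j}(z)f(z)g(z)$, and let $\|\cdot\|_j$ be the associated seminorm. The rows $X_u$ of $X$ satisfy
\begin{equation}\label{eq:rows}
\langle X_u,X_v\rangle_j=\frac1w\,\xi_u\cdot\xi_v+\xi_v^TN_j\xi_u,\qquad \langle X_u,\1\rangle_j=\sqrt r\,\xi_u\cdot b_j .
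\end{equation}
The \emph{defect} of a vertex $u\in V_i$ is
\[
D_u=\sum_{j\ne i}\|S_u-X_u\|_j^2+\sum_j\Bigl(\langle X_u,\1\rangle_j^2+|N_j\xi_u|^2+\bigl(p_j-\tfrac1w\bigr)^2\Bigr).
\]
Its mean is
\begin{equation}\label{eq:D}
D:=\E_uD_u=\E_{u,v}T_{uv}(S_{uv}-X_{uv})^2+\sum_j\Bigl(|b_j|^2+\frac{\tr N_j^2}r+\bigl(p_j-\tfrac1w\bigr)^2\Bigr).
\end{equation}
Call $u$ \emph{typical} if $D_u\le\delta^2$. Let $B'$ be the part of $B$ that joins two typical vertices.

\begin{lemma}\label{lem:exact}
In this setting the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sqrt r\,\lambda/n\le\beta/2-D/8+\sigma\langle B',X\rangle$.
\item If $u\notin V_j$, then $|\langle S_u,\1\rangle_j|\le2\sqrt{D_u}$. Also $\bigl||\xi_u|^2-1\bigr|\le10w\sqrt{D_u}$ for all $u$.
\item If $uv$ is an edge of $B'$, then $X_{uv}<0$ and $|\xi_u+\xi_v|\le10^{-5}$.
\item If $D=0$, then $B'=B$ and the vectors $\xi_u$ form an unbiased system of $w$ frames. Moreover, vertices $u,v$ in different parts are adjacent exactly when $\sigma\,\xi_u\cdot\xi_v>0$.
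\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sqrt r\,\lambda/n\le\sigma\langle A,X\rangle$ and $\sigma A=\frac12\sigma T+\frac12S+\sigma B$. By the choice of $Q$, either $\sigma=1$ and $\sum_jb_j=0$, or $\sigma=-1$ and $b_1=b_2$. In both cases
\[
\sigma\langle T,X\rangle=\sigma\sqrt r\Bigl(\Bigl|\sum_jb_j\Bigr|^2-\sum_j|b_j|^2\Bigr)=-\sqrt r\sum_j|b_j|^2 .
\]
Next,
\begin{align*}
\langle S,S\rangle&=1-\sum_jp_j^2=\beta-\sum_j\bigl(p_j-\tfrac1w\bigr)^2,\\
\E_{u,v}T_{uv}X_{uv}^2&=1-\frac1r\sum_j\tr\Bigl[\Bigl(\frac Iw+N_j\Bigr)^2\Bigr]=\beta-\frac1r\sum_j\tr N_j^2 .
\end{align*}
Expanding the first term of \eqref{eq:D} now gives $2\langle S,X\rangle=2\beta-D+\sum_j|b_j|^2$. Hence
\[
\sigma\langle A,X\rangle\le\frac\beta2-\frac D4+\sigma\langle B,X\rangle .
\]
The proportion of vertices that are not typical is at most $D/\delta^2$. By (a) and \eqref{eq:norm}, every $u$ satisfies $\E_vB_{uv}|X_{uv}|\le4\sqrt\varepsilon$. Therefore
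\[
|\langle B-B',X\rangle|\le8\sqrt\varepsilon\,D/\delta^2=D/8,
\]
which proves (i).

The first claim of (ii) follows from the definition of $D_u$. Let $u,v\in V_i$ and $j\ne i$. By \eqref{eq:norm} and \eqref{eq:rows},
\begin{align}
\Bigl|\frac1w\,\xi_u\cdot\xi_v-\langle S_u,S_v\rangle_j\Bigr|
&\le4|N_j\xi_u|+4\|X_u-S_u\|_j+\|X_v-S_v\|_j\notag\\
&\le8\sqrt{D_u}+\sqrt{D_v}.\label{eq:compare}
\end{align}
Taking $v=u$ gives the second claim of (ii), because $\langle S_u,S_u\rangle_j=p_j$.

For an edge $uv$ of $B'$, choose $j$ as in (b). Then
\[
\langle\1+\sigma S_u,\1+\sigma S_v\rangle_j\le4\varepsilon\le\delta,
\]
so $\langle S_u,S_v\rangle_j\le-1/w+6\delta$ by (ii). Now \eqref{eq:compare} gives $\xi_u\cdot\xi_v\le-1+15w\delta$. With (ii), this gives $|\xi_u+\xi_v|^2\le50w\delta<10^{-10}$, proving (iii).

Finally, let $D=0$. Then all vertices are typical and $|\xi_u|=1$. By \eqref{eq:D} we have $p_j=1/w$, $b_j=0$ and $N_j=0$, and $X_{uv}=S_{uv}$ whenever $u,v$ lie in different parts. This is (iv).
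\end{proof}

\section{Deduction of the bounds on the largest eigenvalues}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $r=k-1$ and suppose that $\lambda_k(G)\ge\beta n/(2\sqrt r)$. Apply Lemma~\ref{lem:exact} with $\sigma=1$. By (iii) we have $\langle B',X\rangle\le0$, with equality only if $B'=0$. So (i) forces
\[
\lambda_k(G)=\frac{\beta n}{2\sqrt r},\qquad D=0,\qquad B'=0 .
\]
This proves the bound. By (iv), it also shows that a graph attaining the bound is the graph of an unbiased system.

Conversely, let $G$ be the graph of an unbiased system of $w$ frames in $\R^r$. It is $w$-partite, and hence $F$-free. For $u,v$ in different parts, $A_{uv}=\frac12(1+\sqrt r\,\xi_u\cdot\xi_v)$. The defining identities therefore give
\[
\sum_vA_{uv}=\frac{\beta n}2,\qquad \sum_vA_{uv}\xi_v=\frac{\beta n}{2\sqrt r}\,\xi_u .
\]
Thus $\1$ and the $r$ coordinate functions are orthogonal eigenvectors, and
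\begin{equation}\label{eq:lower}
\lambda_{r+1}(G)\ge\frac{\beta n}{2\sqrt r}.
\end{equation}

It remains to decide when such systems exist. For $w=2$, let one part consist of the vectors $\pm e_i$, each repeated $2^r$ times. Let the other consist of the vectors in $r^{-1/2}\{\pm1\}^r$, each repeated $2r$ times. This works for every $r$.

Let $w\ge3$, and take $u\in V_1$ and $v\in V_2$ in an unbiased system. Then
\[
\sum_{z\in V_3}(\sqrt r\,\xi_u\cdot\xi_z)(\sqrt r\,\xi_z\cdot\xi_v)=\frac nw\,\xi_u\cdot\xi_v=\pm\frac n{w\sqrt r}.
\]
The left side is an integer, so $r$ is a square.

For $r=s^2$ we adapt the construction of unbiased bases by Wocjan and Beth~\cite{WB}. If $s$ is large, there are $w-2$ mutually orthogonal Latin squares of order $s$~\cite{CES}. Equivalently, there are $w$ partitions of the $s^2$ coordinates into blocks of size $s$, such that blocks of different partitions share exactly one coordinate. Let $V_i$ consist of all vectors with entries $\pm s^{-1/2}$ on one block of the $i$th partition and zeros elsewhere. Each $V_i$ is invariant under sign changes of the coordinates and treats all coordinates equally, so it satisfies the two defining identities. Inner products between different parts are $\pm1/s$, as required.
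\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ESS}]
By a theorem of Erd\H os, Frankl and R\"odl~\cite{EFR}, an $F$-free graph can be made $K_{w+1}$-free by deleting $o(n^2)$ edges. This changes each eigenvalue by $o(n)$, so Theorem~\ref{thm:top} gives the upper bound. For the lower bound, repeat all vectors of an unbiased system equally often, and add a bounded number of isolated vertices to its graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:her}]
Apply Lemma~\ref{lem:reg} to the projection onto $k$ leading eigenvectors. This gives $\sqrt k\,\lambda_k(G)/n\le\beta/2+o(1)$ as $k\to\infty$, uniformly over $G\in\cP$.

For the lower bound, take the graph of an arbitrarily large unbiased system of $w$ frames in dimension $r=\lceil\sqrt k\,\rceil^2$. Turning suitable parts into cliques produces a member of $\cP$. This adds to $A$ a matrix whose eigenvalues are at least $-1$. By \eqref{eq:lower}, the resulting graph has $\lambda_k\ge\beta n/(2\sqrt r)-1$.
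\end{proof}

\section{Deduction of the bound on the smallest eigenvalues}\label{sec:bottom}

When $\sigma=-1$, the edges of $B'$ increase the right side of Lemma~\ref{lem:exact}(i). They account for the second term in Theorem~\ref{thm:bottom}, so we must estimate their contribution exactly. In this section all implied constants are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:bottom}]
Put $r=k-1$, $a=\sqrt r$ and $\lambda=-\lambda_{n-k+1}(G)$. We may assume that $\lambda\ge n/(4a)$. Then Lemma~\ref{lem:exact}, with $w=2$ and $\sigma=-1$, gives
\begin{equation}\label{eq:start}
\frac{a\lambda}n\le\frac14-\frac D8+g,\qquad g:=\frac a{n^2}\sum_{u,v}B'_{uv}|\xi_u\cdot\xi_v| .
\end{equation}

\smallskip
\emph{Step 1: splitting $B'$ into small components.}
Regard $B'$ as a graph on $V$, and repeatedly delete a vertex of degree less than $n/(32r)$. Let $L$ be the set of deleted vertices and $B^*$ the graph that remains. All vertices of $B^*$ are typical. Since $|\xi_u\cdot\xi_v|\le2$ on edges of $B'$, the deleted edges contribute at most $\mu(L)/(8a)$ to $g$.

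Suppose that $v$ is within distance $1000$ of $u$ in $B^*$. By Lemma~\ref{lem:exact}(iii), $\xi_v$ is within $0.01$ of $\pm\xi_u$. As $\sum_v(\xi_v\cdot e)^2=n/r$ for every unit vector $e$, there are at most $2n/r$ such vertices $v$. A shortest path of length $300$ would contain $101$ vertices with disjoint neighbourhoods, and $101/32>2$. So every component $C$ of $B^*$ has diameter less than $300$, and $\mu_C:=\mu(C)$ satisfies
\[
\frac1{32r}\le\mu_C\le\frac2r .
\]
We can therefore choose signs $s_u$ such that the vectors $y_u=s_u\xi_u$, for $u\in C$, all lie within $0.003$ of one of them. Adjacent vertices receive opposite signs, so each sign occurs on at least $|C|/64$ vertices.

Let $\bar y_C$ be the mean of $y_u$ on $C$, and put $e_C=\bar y_C/|\bar y_C|$. Write $N_C=N_i$ if $C\subseteq V_i$. Let $\kappa_C$ be the proportion of ordered pairs in $C\times C$ that have opposite signs but are not adjacent. Since $y_u\cdot y_v\ge1/2$ on $C\times C$, the contribution $g_C$ of $C$ to $g$ satisfies
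\begin{equation}\label{eq:gC}
g_C\le a\mu_C^2\Bigl(\E_{u,v\in C}\frac{1-s_us_v}2\,y_u\cdot y_v-\frac{\kappa_C}2\Bigr)\le\frac a2\mu_C^2\bigl(|\bar y_C|^2-\kappa_C\bigr).
\end{equation}
Cauchy--Schwarz and the definition of $N_i$ give
\begin{equation}\label{eq:size}
r\mu_C|\bar y_C|^2\le r\,\E_u\1_C(u)(\xi_u\cdot e_C)^2\le\frac12+e_C^TN_Ce_C .
\end{equation}
Set
\[
\Lambda=\mu(L)+\sum_C\mu_C\kappa_C,\qquad \Theta=\sum_C\mu_C\,e_C^TN_Ce_C .
\]
Summing over the components, and using $\sum_C\mu_C=1-\mu(L)$, we obtain
\begin{equation}\label{eq:g}
g\le\frac{\mu(L)}{8a}+\sum_Cg_C\le\frac1{4a}-\frac\Lambda{64a}+\frac\Theta{2a}.
\end{equation}

\smallskip
\emph{Step 2: adjacent vectors are almost opposite on average.}
Let $\pi$ be the measure giving mass $r/n^2$ to each ordered edge of $B^*$. The edges starting at a given vertex of $B^*$ have total mass between $1/(32n)$ and $2/n$. Put
\[
\gamma_{uv}=|\xi_u+\xi_v|^2,\qquad D_{uv}=D_u+D_v,\qquad \Gamma=\int\gamma_{uv}\,d\pi .
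\]
Note that $\int D_{uv}\,d\pi\le4D$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma=O(\Lambda+a^{3/2}D).
\end{equation}

Fix an edge $uv$ of $B^*$, and let $V_j$ be the part that does not contain it. Let $Z$ be the set of vertices of $V_j$ adjacent to neither $u$ nor $v$. Since $G$ is triangle-free, $S_u+S_v=2\cdot\1_Z$ on $V_j$. The function $\phi=S_u+S_v-X_u-X_v$ satisfies $\|\phi\|_j^2\le2D_{uv}$. With $h=\xi_u+\xi_v$, identity \eqref{eq:rows} gives
\[
\tfrac12|h|^2+h^TN_jh=\|X_u+X_v\|_j^2\le8\mu(Z)+4D_{uv}.
\]
Also $|h^TN_jh|\le\frac14|h|^2+|N_jh|^2\le\frac14|h|^2+2D_{uv}$. Hence
\begin{equation}\label{eq:gammaZ}
\gamma_{uv}=O\bigl(\mu(Z)+D_{uv}\bigr).
\end{equation}
Lemma~\ref{lem:exact}(ii) gives $\mu(Z)\le\sqrt{D_u}+\sqrt{D_v}$, so $\gamma_{uv}^2=O(D_{uv})$. This has two consequences. The edges with $\gamma_{uv}>a^{-3/2}$ contribute $O(a^{3/2}D)$ to $\Gamma$, and the edges with $\gamma_{uv}>a^{-1/2}$ have total mass $O(aD)$.

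Now suppose that $\gamma_{uv}\le a^{-3/2}$. If $zz'$ is an edge of $B^*$ with $z\in Z$ and $\gamma_{zz'}\le a^{-1/2}$, then
\[
\phi(z)+\phi(z')\ge2-a\sqrt{\gamma_{uv}\gamma_{zz'}}\ge1 .
\]
Such edges $zz'$ therefore have total mass at most $8\|\phi\|_j^2\le16D_{uv}$. The edges starting in $Z$ have total mass at least $\mu(Z\setminus L)/32$, so
\[
\mu(Z)\le\mu(L)+O(aD+D_{uv}).
\]
Substituting this into \eqref{eq:gammaZ} and integrating proves \eqref{eq:Gamma}.

\smallskip
\emph{Step 3: estimating $\Theta$.}
Two vertices of $C$ with the same sign can be compared through a random vertex of the opposite sign. Since both signs occupy at least $1/64$ of $C$, this gives
\begin{align*}
\E_{u\in C}|y_u-\bar y_C|^2
&=O\bigl(\E_{u,v\in C}\1_{\{s_u\ne s_v\}}|y_u-y_v|^2\bigr)\\
&=O\bigl(\kappa_C+\E_{u,v\in C}B^*_{uv}\gamma_{uv}\bigr).
\end{align*}
Moreover $|y_u-e_C|\le2|y_u-\bar y_C|+\bigl||\xi_u|-1\bigr|$. By Lemma~\ref{lem:exact}(ii) and the bound $\mu_C\ge1/(32r)$, it follows that
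\begin{equation}\label{eq:spread}
\sum_C\mu_C\,\E_{u\in C}|y_u-e_C|^2=O(\Lambda+\Gamma+D).
\end{equation}

We compare $\Theta$ with
\[
\Theta_0:=\sum_{i=1}^2\E_u\1_{V_i}(u)\,\xi_u^TN_i\xi_u=\frac1r\sum_{i=1}^2\tr N_i^2\le D,
\]
where the equality uses $N_1+N_2=0$. By \eqref{eq:norm}, the vertices of $L$ contribute at most $4\sqrt{\mu(L)D}$ to $\Theta_0$ in absolute value. For $u\in C$ we have
\[
e_C^TN_Ce_C-\xi_u^TN_C\xi_u=(e_C-y_u)^TN_C(e_C+y_u).
\]
Here $|N_Cy_u|^2\le D_u$ and $|N_Ce_C|^2\le4\,\E_{v\in C}D_v$. Cauchy--Schwarz, \eqref{eq:spread} and \eqref{eq:Gamma} now give
\[
\Theta\le D+O\Bigl(\sqrt{D(\Lambda+\Gamma+D)}\Bigr)\le\frac\Lambda{64}+O(a^{3/4}D).
\]
For large $k$, inequality \eqref{eq:g} becomes $g\le1/(4a)-\Lambda/(128a)+D/16$. Hence \eqref{eq:start} yields
\begin{equation}\label{eq:final}
\frac{a\lambda}n\le\frac14+\frac1{4a}-\frac\Lambda{128a}-\frac D{16},
\end{equation}
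and so $\lambda\le(1+a)n/(4r)$, as claimed.

\smallskip
\emph{Step 4: equality.}
Suppose that $\lambda=(1+a)n/(4r)$. By \eqref{eq:final} we have $D=\Lambda=0$, and then $g\ge1/(4a)$ by \eqref{eq:start}. Lemma~\ref{lem:exact}(iv) applies. Thus $B=B^*$, every component is complete bipartite, and \eqref{eq:Gamma} and \eqref{eq:spread} give $\xi_u=s_ue_C$ on $C$.

By \eqref{eq:size} we have $\mu_C\le1/(2r)$, while \eqref{eq:gC} gives $1/(4a)\le\frac a2\sum_C\mu_C^2$. So $\mu_C=1/(2r)$ for every $C$, and each part has exactly $r$ components. As $N_i=0$, their vectors $e_C$ form an orthonormal basis. As $b_i=0$, the two signs occur equally often in each component. The two bases are unbiased, so their transition matrix is a normalised Hadamard matrix $H$. Vertices $u,v$ are adjacent exactly when $\xi_u\cdot\xi_v<0$. Hence $G$ is a balanced blow-up of $G_H$.

Conversely, $G_H$ is triangle-free. Indeed, two vertices of a triangle would come from the same basis and so be opposite, and opposite vectors have no common neighbour. The neighbours of a vertex $x$ sum to $-(1+a)x$, so $-(1+a)$ is an eigenvalue of multiplicity at least $r$. The function equal to $1$ on one signed basis and $-1$ on the other is a further eigenvector, with eigenvalue $1-r\le-(1+a)$. Thus $G_H$, which has order $4r$, attains the bound. So do its balanced blow-ups.
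\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
The complement $\overline G$ is triangle-free, and $A(G)+A(\overline G)=J-I$. Weyl's inequality gives
\[
\lambda_k(G)\le-1-\lambda_{n-k+2}(\overline G).
\]
Now apply Theorem~\ref{thm:bottom} with $k-1$ in place of $k$. If $H$ has order $k-2$, then $G_H$ is regular and has $k-1$ eigenvalues at most $-1-\sqrt{k-2}$. Its complement therefore has $\lambda_k\ge\sqrt{k-2}$, and attains the bound.
\end{proof}

\begin{remark}
Our results do not give a new value of $c_k$ for the class of all graphs, where $k=5$ remains the first open case. The thresholds $k_0$ and $k_1$ come from the regularity lemma and are very large. It would be interesting to find their true size, and to determine the best constant in Theorem~\ref{thm:top} when $w\ge3$ and $k-1$ is not a square.
\end{remark}

\end{document}
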